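\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
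\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{A short proof of the K-stability of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Y.~Liu and C.~Xu that K-stability and GIT stability agree for cubic threefolds and define the same moduli space. The limit of the hyperplane class maps a K-polystable limit of cubics rationally to $\bP^4$. We show that a two dimensional image contradicts the reductivity of the automorphism group, and that a quadric image contradicts Gr\"unbaum's inequality for the centroid of a convex body. No local volume and no classification of singularities or of varieties is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to find the K-polystable members of a family of Fano varieties is to start from a single one and to determine all K-polystable limits of its deformations. If the limits stay in the original projective space, then the K-moduli space can be compared with a quotient from geometric invariant theory (GIT). This method was developed for del Pezzo surfaces in \cite{MM93, OSS16}, and in higher dimensions in \cite{SS17, LX19, Liu22}.

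For cubic threefolds, the difficulty is to show that a K-polystable limit is again a cubic. Y.~Liu and C.~Xu \cite{LX19} do this by proving that the limit $L$ of the hyperplane class is Cartier. They bound the local volumes of the limit from below by \cite{Liu18}, and from above by a case analysis which rests on the minimal model program and on the classification of terminal threefold singularities and of non-normal del Pezzo surfaces. The later finite degree formula \cite{XZ21} removes the equivariant part of that analysis, but the upper bound for Gorenstein points is still needed.

\bigskip

In this note we prove their theorem without examining any singular point. Let $U^{\rm ss}\subset\bP^{34}$ be the set of GIT semistable cubic hypersurfaces in $\bP^4$.

\begin{thm}[{\cite[Theorem 1.1]{LX19}}]\label{t-main}
A (possibly singular) cubic hypersurface in $\bP^4$ is GIT polystable (resp.\ semistable) if and only if it is a K-polystable (resp.\ K-semistable) $\bQ$-Fano variety.

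Moreover, $[U^{\rm ss}/\PGL(5)]$ is the moduli stack of all K-semistable $\bQ$-Fano threefolds with a $\bQ$-Gorenstein smoothing to cubic threefolds. Its proper good moduli space $M$, which parametrizes the K-polystable ones, is
$$M^{\rm GIT}:=U^{\rm ss}/\!/\PGL(5).$$
\end{thm}

Allcock's computation of the GIT quotient \cite{All03} makes this explicit.

\begin{cor}\label{c-list}
A cubic threefold is K-stable if and only if it is smooth or has only isolated singularities of type $A_k$ with $k\le 4$. Every GIT polystable cubic threefold, in particular every smooth one, carries a (weak) K\"ahler--Einstein metric.
\end{cor}

Theorem \ref{t-main} follows by the usual moduli argument from the next statement, whose proof is our contribution.

\begin{thm}\label{t-cubic}
Let $X$ be a K-polystable $\bQ$-Fano threefold with a Weil divisor $L$ such that
\begin{equation}\label{e-hilb}
-K_X\sim 2L\qquad\text{and}\qquad h^0(X,mL)=\binom{m+4}{4}-\binom{m+1}{4}\quad\text{for all } m\ge 0.
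\end{equation}
Then $|L|$ embeds $X$ in $\bP^4$ as a cubic hypersurface.
\end{thm}

\begin{rem}\label{r-history}
The idea of studying the rational map given by $|L|$ is not new. Y.~Liu used it for cubic fourfolds in \cite{Liu22}, together with the local estimates of \cite{LX19}. In 2026 the comparison with GIT was extended to cubics of every dimension by Kong--Shen--Zhao--Zhao \cite{KSZZ26} and by Pan--Wu \cite{PW26}, and K.~Liu and H.~Xu \cite[Chapter 2]{LiuXu26} gave a third proof that the limits are cubics in dimension $n\ge5$. All three argue according to the dimension of the image of $|L|$. We follow the same plan, and we recognize a cubic image by its Hilbert function as in \cite{LiuXu26}. A different route goes through \cite{SS17} and the volume gap theorem of \cite{OAI26}, but the latter takes the threefold estimate of \cite{LX19} as an input.

What differs here is the way the other images are excluded. For an image of lower dimension, \cite{LiuXu26} uses the slope semistability of the tangent sheaf \cite{DGP20}, the classification of varieties of minimal degree, and estimates along rulings whose numerical conditions fail for $n=3$. For a quadric image it distinguishes cases by the rank of the quadric, and uses local volumes and the finite degree formula. We replace the first group of arguments by Proposition \ref{p-surface} and the second by Proposition \ref{p-quadric}. We know \cite{KSZZ26, PW26} only from the account in \cite[Chapter 2]{LiuXu26}, and our comparison with them is limited accordingly. By that account, \cite{KSZZ26} uses minimal degree and rulings, followed by threshold and multiplicity estimates on a local index cover, while \cite{PW26} analyzes the general fibers and proves that $L$ is Cartier by mixed intersection numbers.
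\end{rem}

\subsection{Outline of the proof}
Let $Y\subset\bP^4$ be the image of $X$ under $|L|$. If $Y$ is a curve, some member of $|L|$ has a component of multiplicity at least $4$, and this component destabilizes $X$. If $Y$ is a surface, it carries two independent $2$-forms with at most double poles along a hyperplane. As $\Omega^2_X(2L)\cong T_X$ on the smooth locus, they give two commuting vector fields along the fibers of $X\dashrightarrow Y$. This cannot happen when $\Aut(X)$ is reductive.

So $Y$ is a hypersurface. By \eqref{e-hilb}, either $X=Y$ is a cubic or $Y$ is a quadric. A quadric threefold has index $3$, whereas $-K_X\sim2L$. This mismatch produces a divisor $E$ over $X$ along which every section of $L$ vanishes to order at least $A_X(E)/2$. These sections generate two thirds of the volume of $L$. On the other hand, K-semistability and Gr\"unbaum's inequality allow at most $37/64$ of the volume to vanish to that order.

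\bigskip

\noindent{\bf Notation and Conventions:} We work over $\bC$ and use the terminology of \cite{KM98}. A $\bQ$-Fano variety is a normal projective klt variety $X$ with $-K_X$ ample. Weil divisors have integer coefficients, and $\sim$ is linear equivalence. For a resolution $p\colon W\to X$ and a prime divisor $E\subset W$, the log discrepancy is $A_X(E)=1+\ord_E(K_W-p^*K_X)$. Resolutions are projective. The Lebesgue measure of $\Delta\subset\bR^n$ is written $|\Delta|$.

\section{K-stability and volumes}

\subsection{Consequences of K-stability}
For a big $\bQ$-divisor $P$ and a prime divisor $E$ on a smooth projective variety, put
$$S_P(E)=\frac{1}{\vol(P)}\int_0^\infty\vol(P-tE)\,dt.$$
Note that $S_{cP}(E)=c\,S_P(E)$ for rational $c>0$. The proof of Theorem \ref{t-cubic} uses K-stability only through the following two facts.

\begin{thm}[\cite{Fuj19, Li17}]\label{t-val}
Let $X$ be a K-semistable $\bQ$-Fano variety and $p\colon W\to X$ a resolution. Then $A_X(E)\ge S_{-p^*K_X}(E)$ for every prime divisor $E\subset W$.
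\end{thm}

\begin{thm}[\cite{ABHLX20}]\label{t-red}
The automorphism group of a K-polystable $\bQ$-Fano variety is reductive.
\end{thm}

Theorem \ref{t-red} is a step in the construction of the K-moduli space. For smoothable varieties, which suffice for Theorem \ref{t-main}, it is already part of the construction in \cite{LWX19} on which \cite{LX19} relies.

\subsection{A bound on volumes}

\begin{thm}[Gr\"unbaum \cite{Gru60}]\label{t-gru}
Let $\Delta\subset\bR^n$ be a convex body. If a closed half-space $\Pi$ contains the centroid of $\Delta$, then $|\Delta\cap\Pi|\ge\left(\frac{n}{n+1}\right)^n|\Delta|$.
\end{thm}

We apply this to an Okounkov body. It is well known that $S_P(E)$ is a coordinate of the centroid of such a body (cf.\ \cite{FO18, BJ20}), and we include the argument.

\begin{lem}\label{l-vol}
Let $W$ be a smooth projective variety of dimension $n$, $P$ a big $\bQ$-divisor and $E\subset W$ a prime divisor. If $t\ge S_P(E)$, then
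$$\vol(P-tE)\le\left(1-\Big(\frac{n}{n+1}\Big)^n\right)\vol(P).$$
\end{lem}

\begin{proof}
Choose an admissible flag on $W$ whose divisor is $E$. It attaches to each effective $\bQ$-divisor $D$ a vector $\nu(D)\in\bQ_{\ge0}^n$, additive in $D$, with first coordinate $\ord_ED$ and with $\nu(E)=e_1$. By \cite[Theorem A]{LM09}, the closure $\Delta(P)$ of $\{\nu(D)\mid 0\le D\sim_\bQ P\}$ is a convex body of measure $\vol(P)/n!$. Write $\Delta=\Delta(P)$, and let $\tau$ be the maximum of $x_1$ on $\Delta$.

For rational $s\in[0,\tau)$, the divisor $P-sE$ is big, because $P-s'E$ is $\bQ$-linearly equivalent to an effective divisor for some $s'>s$. Adding $sE$ identifies the effective divisors in the class of $P-sE$ with the effective divisors $D\sim_\bQ P$ such that $\ord_ED\ge s$. Hence
$$\Delta\cap\{x_1>s\}\ \subset\ \Delta(P-sE)+se_1\ \subset\ \Delta\cap\{x_1\ge s\},$$
and so
\begin{equation}\label{e-slice}
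\vol(P-sE)=n!\cdot|\Delta\cap\{x_1\ge s\}|.
\end{equation}
Both sides are continuous in $s$ and vanish for $s>\tau$, so \eqref{e-slice} holds for all real $s\ge0$. Integrating it shows that $S_P(E)$ is the first coordinate of the centroid of $\Delta$. Now apply Theorem \ref{t-gru} to $\Pi=\{x_1\le t\}$, and use \eqref{e-slice} with $s=t$.
\end{proof}

\section{Limits of cubic threefolds}

We prove Theorem \ref{t-cubic} in Sections \ref{s-low} and \ref{s-hyp}, and deduce Theorem \ref{t-main} in Section \ref{s-git}.

Let $X$ and $L$ be as in Theorem \ref{t-cubic}. Then $L$ is $\bQ$-Cartier and ample, $L^3=3$ and $h^0(X,L)=5$. We may assume that $L$ is effective. Put
$$R_m=H^0(X,mL)=\{f\in\bC(X)^*\mid \dv(f)+mL\ge0\}\cup\{0\},$$
so that $1\in R_1$ and $X=\Proj\bigoplus_{m\ge0}R_m$. Fix a rational $3$-form $\omega$ on $X$ with $\dv(\omega)=-2L$.

Let $\phi\colon X\dashrightarrow\bP^4$ be the map given by $R_1$, and let $Y$ be the closure of its image. Then $Y$ lies in no hyperplane, and $\bC(Y)\subset\bC(X)$ is the subfield generated by $R_1$. Take a resolution $p\colon W\to X$ such that $q=\phi\circ p\colon W\to Y$ is a morphism. Let $H$ be the pull back to $W$ of the hyperplane corresponding to $1\in R_1$. Its coefficient along a prime divisor $E$ is $-\min_{0\ne f\in R_1}\ord_Ef$. Since $\dv_W(f)+p^*L\ge0$ for all such $f$, we have
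\begin{equation}\label{e-fixed}
p^*L=H+F\qquad\text{with $F$ an effective $\bQ$-divisor.}
\end{equation}
We write $S(E)=S_{p^*L}(E)$. Theorem \ref{t-val} then reads
\begin{equation}\label{e-val}
A_X(E)\ge 2S(E)\qquad\text{for every prime divisor }E\subset W.
\end{equation}

\subsection{Images of lower dimension}\label{s-low}

The case of a curve follows from the estimate behind the $\alpha$-invariant bound \cite[Theorem 3.5]{FO18}, which is used for the same purpose in \cite{Liu22}.

\begin{lem}\label{l-curve}
$Y$ is not a curve.
\end{lem}

\begin{proof}
Suppose it is. Let $D\subset X$ be a prime divisor along which some nonconstant element of $\bC(Y)$ vanishes. The restriction of $\ord_D$ to $\bC(Y)$ is a positive multiple of the order at a point of the normalization of $Y$. It therefore takes $\dim R_1=5$ different values on $R_1\setminus\{0\}$. So the members of $|L|$ have five different multiplicities along $D$, and one of these is at least $4$.

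Let $E\subset W$ be the birational transform of $D$. Then $p^*L-4E$ is $\bQ$-linearly equivalent to an effective divisor, so $\vol(p^*L-tE)\ge(1-t/4)^3L^3$ for $0\le t\le4$. Thus $S(E)\ge1$. As $A_X(E)=1$, this contradicts \eqref{e-val}.
\end{proof}

\begin{prop}\label{p-surface}
$Y$ is not a surface.
\end{prop}

\begin{proof}
Suppose it is. As $Y$ spans $\bP^4$, its degree $d$ is at least $3$.

\medskip

We first construct two vector fields. Let $Z\to Y$ be a resolution, through which we may assume that $q$ factors. Let $H_Z$ be the pull back to $Z$ of the hyperplane defining $H$, and let $C\sim H_Z$ be the pull back of a general hyperplane, a smooth irreducible curve. Since $H_Z$ is nef and big, $H^1(Z,K_Z+H_Z)=0$ by Kawamata--Viehweg vanishing. Adjunction and Riemann--Roch give
$$h^0(Z,K_Z+2H_Z)\ \ge\ h^0(C,K_C+H_Z|_C)\ =\ g(C)-1+d\ \ge\ 2.$$
So there are a rational $2$-form $\sigma\neq0$ on $Z$ and a nonconstant $f\in\bC(Y)$ such that $\sigma$ and $f\sigma$ have poles bounded by $2H_Z$. They pull back to nonzero sections of $\Omega^2_W(2H)$, which we denote by the same letters.

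Let $X^\circ\subset X$ be a smooth open set, with complement of codimension at least $2$, over which $p$ is an isomorphism. On $X^\circ$ we have $H\le L$ by \eqref{e-fixed}, and contraction with $\omega$ is an isomorphism
$$T_{X^\circ}\xrightarrow{\ \sim\ }\Omega^2_{X^\circ}(2L).$$
Hence $\sigma$ and $f\sigma$ correspond to regular vector fields $\xi$ and $f\xi$ on $X^\circ$. As $X$ is normal, they extend to elements of $H^0(X,T_X)=\Lie\Aut(X)$, linearly independent over $\bC$. For $h\in\bC(Y)$ we have
$$\xi(h)\,\omega=dh\wedge\iota_\xi\omega=dh\wedge\sigma=0,$$
because $dh\wedge\sigma$ is a $3$-form pulled back from a surface. So $\xi$ and $f\xi$ annihilate $\bC(Y)$. In particular $[\xi,f\xi]=\xi(f)\,\xi=0$.

\medskip

Next we show that the reductive group $G=\Aut^0(X)$ has no such pair of vector fields. The $2$-torsion subgroup of $\Cl(X)=\Pic(X^\circ)$ is finite, being a quotient of $H^1(X^\circ,\bZ/2)$. Since $2L\sim-K_X$, the $G$-orbit of the class of $L$ is therefore finite. The group $G$ is generated by the divisible subgroups $\exp(\bC\eta)$, $\eta\in\Lie G$, so it acts trivially on any finite set. Thus $G$ preserves $|L|$, and with it the subfield $\bC(Y)$.

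Let $N$ be the kernel of the action of $G$ on $\bC(Y)$. It is a normal subgroup, and it is closed because it is the stabilizer of the graph of $\phi$ in $X\times\bP^4$. So $N$ is reductive by Theorem \ref{t-red}. The flows of $\xi$ and $f\xi$ fix every element of $\bC(Y)$, hence $\xi,f\xi\in\Lie N$.

A torus $T\subset N$ acts faithfully on $X$, so its general orbit has dimension $\dim T$. The map $\phi$ is constant on that orbit, and its general fiber has dimension $1$. Hence $N$ has rank at most $1$, and $\Lie N$ is $0$, $\bC$ or $\mathfrak{sl}_2$. None of these contains two linearly independent commuting elements, a contradiction.
\end{proof}

\subsection{Images of dimension three}\label{s-hyp}

\begin{prop}\label{p-quadric}
$Y$ is not a quadric hypersurface.
\end{prop}

\begin{proof}
Suppose it is. By \eqref{e-fixed}, $2\deg q=H^3=\vol(H)\le\vol(p^*L)=3$. So $q$ is birational and $\vol(H)=2$.

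Take $K_W=\dv_W(\omega)$, which corresponds to $K_X=-2L$. An integral quadric is normal, and $q_*(K_W+2H)$ lies in the class of $\omega_Y(2)\cong\cO_Y(-1)$. So $K_W+2H$ is not effective. Its coefficients are integers, hence some prime divisor $E\subset W$ has $\ord_E(K_W+2H)\le-1$. Put $t=\ord_EF$. Then
$$A_X(E)=1+\ord_E(K_W+2p^*L)=1+\ord_E(K_W+2H)+2t\le2t,$$
and \eqref{e-val} gives $t\ge S(E)$. Since $p^*L-tE\ge H$, Lemma \ref{l-vol} yields
$$2=\vol(H)\le\vol(p^*L-tE)\le\Big(1-\frac{27}{64}\Big)\cdot3=\frac{111}{64}<2,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cubic}]
By Lemma \ref{l-curve} and Propositions \ref{p-surface} and \ref{p-quadric}, the nondegenerate variety $Y\subset\bP^4$ is a hypersurface of degree $d\ge3$. Its homogeneous coordinate ring is the subring $R'$ of $R=\bigoplus_mR_m$ generated by $R_1$. By \eqref{e-hilb}, $\dim R_3=34$, while the space of cubic forms on $\bP^4$ has dimension $35$. So $d=3$. Then \eqref{e-hilb} says that $\dim R'_m=\dim R_m$ for all $m$. Hence $R'=R$, and $\phi$ is the isomorphism $X=\Proj R\to\Proj R'=Y$.
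\end{proof}

\subsection{Comparison with GIT}\label{s-git}

The rest of the proof is the standard one from \cite{OSS16, SS17, LX19}. We begin with the construction of $L$ (cf.\ \cite[Theorem 3.1]{Liu22}).

\begin{lem}\label{l-limit}
Let $\cX\to B$ be a $\bQ$-Gorenstein family of $\bQ$-Fano threefolds over a smooth pointed curve $0\in B$, whose fibers over $B\setminus\{0\}$ are smooth cubic threefolds. Then $X=\cX_0$ has a Weil divisor $L$ satisfying \eqref{e-hilb}.
\end{lem}

\begin{proof}
After a finite base change, the generic fiber has a hyperplane section defined over $\bC(B)$. Let $\cL$ be its closure in $\cX$. All fibers are integral, so $K_\cX+2\cL$ is linearly equivalent to a combination of fibers. After shrinking $B$ around $0$, we have $-K_\cX\sim2\cL$. In particular $\cL$ is $\bQ$-Cartier. As $\cX$ is smooth along the smooth locus of $X$, the restriction $L=\cL|_X$ is a Weil divisor with $-K_X\sim2L$.

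By inversion of adjunction \cite[Theorem 5.50]{KM98}, $\cX$ is klt. On a klt variety the sheaf of a $\bQ$-Cartier Weil divisor is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. So $\cO_\cX(m\cL)|_X$ is Cohen--Macaulay. It agrees with $\cO_X(mL)$ on the smooth locus of $X$, hence everywhere. The sheaf $\cO_\cX(m\cL)$ is torsion free, thus flat over $B$, and so $\chi(X,mL)=\chi(\cX_b,\cO(m))$ for $b\ne0$. For $m\ge0$, Kawamata--Viehweg vanishing kills the higher cohomology on both sides. This gives \eqref{e-hilb}.
\end{proof}

We use the following three known results, as does \cite{LX19}.
\begin{enumerate}
\item[(a)] Being a K-semistable $\bQ$-Fano variety is a Zariski open condition in $\bQ$-Gorenstein families. K-semistable $\bQ$-Fano threefolds with $(-K_X)^3=24$ form an Artin stack $\cM$ of finite type. Its closed points are the K-polystable ones, and it has a proper good moduli space. See \cite{LWX19} for smoothable varieties and \cite{Xu25} in general.
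\item[(b)] A K-semistable (resp.\ K-polystable) cubic hypersurface is GIT semistable (resp.\ polystable). See \cite{Tia94, PT06} and \cite[Section 3]{OSS16}.
\item[(c)] The Fermat cubic threefold is K\"ahler--Einstein \cite{Tia87}, hence K-polystable \cite{Ber16}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $V\subset\bP^{34}$ be the set of cubics which are K-semistable $\bQ$-Fano varieties. By (a), (b) and (c), it is a nonempty open subset of $U^{\rm ss}$. Put $\cV=[V/\PGL(5)]$.

A cubic threefold $X$ has $\Pic(X)=\bZ\cdot\cO_X(1)$ and $H^1(\cO_X)=H^2(\cO_X)=H^1(\cO_X(1))=0$. So isomorphisms between cubics are linear. Moreover, in any flat deformation of $X$, \'etale locally on the base, $\cO_X(1)$ extends uniquely, and its sections extend and embed the family as a family of cubics. Therefore $\cV$ is an open substack of $\cM$. By (a), its closure $\overline\cV$ contains every K-semistable $\bQ$-Fano threefold with a $\bQ$-Gorenstein smoothing to cubics.

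Let $[X]$ be a closed point of $\overline\cV$, so that $X$ is K-polystable. Smooth cubics are dense in $\overline\cV$, so a suitable curve in a smooth chart of $\cM$ gives a family as in Lemma \ref{l-limit} with central fiber $X$. By Theorem \ref{t-cubic}, $X$ is a cubic, that is, $[X]\in\cV$. Thus the closed set $\overline\cV\setminus\cV$ has no closed point, and is empty. So $\cV$ is open and closed in $\cM$. It is the stack of all K-semistable threefolds smoothable to cubics, and it has a proper good moduli space $M$.

It remains to compare $V$ with $U^{\rm ss}$. The inclusion induces a morphism $M\to M^{\rm GIT}$ with dense image, which is surjective because $M$ is proper. Given a GIT polystable cubic $X$, there is therefore a K-polystable cubic $X'$ with the same image in $M^{\rm GIT}$. By (b), $X'$ is GIT polystable. Hence $X\cong X'$, and $X$ is K-polystable. Now $U^{\rm ss}\setminus V$ is a closed invariant subset of $U^{\rm ss}$ containing no closed orbit, so it is empty. Thus every GIT semistable cubic is K-semistable, $\cV=[U^{\rm ss}/\PGL(5)]$, and $M=M^{\rm GIT}$ by the uniqueness of good moduli spaces. The converse implications are (b).
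\end{proof}

\begin{proof}[Proof of Corollary \ref{c-list}]
In both theories, stable means polystable with finite automorphism group. So the K-stable cubic threefolds are the GIT stable ones, and by \cite{All03} these are the cubics in the statement. A smoothable K-polystable $\bQ$-Fano variety has a weak K\"ahler--Einstein metric by \cite{CDS15, Tia15, LWX19}.
\end{proof}

\section{Discussions}

The constant $\left(\frac n{n+1}\right)^n$ in Lemma \ref{l-vol} is the one in the comparison of local and global volumes \cite{Fuj18, Liu18}, and the lemma takes the place of that comparison in our proof. Its advantage is that the center of $E$ may have any dimension. This is why we need no information about the base locus of $|L|$ or the Cartier index of $L$.

Neither of the two main steps is special to threefolds.

\begin{prop}\label{p-higher}
Let $X$ be a K-polystable $\bQ$-Fano variety of dimension $n\ge3$. Let $L$ be a Weil divisor with $-K_X\sim(n-1)L$ such that $m\mapsto h^0(X,mL)$ is the Hilbert function of a cubic $n$-fold. If the image $Y\subset\bP^{n+1}$ of $|L|$ has dimension at least $n-1$, then $X$ is a cubic hypersurface.
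\end{prop}

\begin{proof}
If $\dim Y=n-1$, then $\deg Y\ge3$. Cutting $Z$ by $n-2$ general hyperplanes, with Kawamata--Viehweg vanishing at each step, gives $h^0(Z,K_Z+(n-1)H_Z)\ge2$. Since $T_{X^\circ}\cong\Omega^{n-1}_{X^\circ}((n-1)L)$ and the $(n-1)$-torsion of $\Cl(X)$ is finite, the proof of Proposition \ref{p-surface} gives a contradiction.

If $Y$ is a quadric hypersurface, then $q$ is birational and $q_*(K_W+(n-1)H)$ lies in the class of $\cO_Y(-1)$. As in Proposition \ref{p-quadric}, we find $E$ with $(n-1)S(E)\le A_X(E)\le(n-1)\ord_EF$, and therefore
$$2\le3\left(1-\Big(\frac{n}{n+1}\Big)^n\right)<3\Big(1-\frac1e\Big)<2.$$
So $Y$ is a hypersurface of degree at least $3$, and the Hilbert function shows as before that $X=Y$ is a cubic.
\end{proof}

For limits of cubics of dimension $n\ge5$, the images of smaller dimension are excluded in \cite[Sections 2.1--2.3]{LiuXu26}, and Proposition \ref{p-higher} can then replace the analysis of quadrics in Sections 2.4 and 2.6 there.

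\begin{que}
For $n\ge4$, can the range $2\le\dim Y\le n-2$ also be excluded without the semistability of the tangent sheaf and the classification of varieties of minimal degree?
\end{que}

\begin{thebibliography}{ABHLX20}

\bibitem[All03]{All03} D.~Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003).

\bibitem[ABHLX20]{ABHLX20} J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020).

\bibitem[Ber16]{Ber16} R.~Berman, \emph{K-polystability of $\bQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016).

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015).

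\bibitem[DGP20]{DGP20} S.~Druel, H.~Guenancia and M.~P\u{a}un, \emph{A decomposition theorem for $\bQ$-Fano K\"ahler--Einstein varieties}, arXiv:2008.05352.

\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018).

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Gr\"u60]{Gru60} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

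\bibitem[KSZZ26]{KSZZ26} Kong, Shen, Zhao and Zhao, manuscript on the K-stability of cubic hypersurfaces (2026), as cited in \cite{LiuXu26}.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem[LWX19]{LWX19} C.~Li, X.~Wang and C.~Xu, \emph{On the proper moduli spaces of smoothable K\"ahler--Einstein Fano varieties}, Duke Math. J. \textbf{168} (2019).

\bibitem[LiuXu26]{LiuXu26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018).

\bibitem[Liu22]{Liu22} Y.~Liu, \emph{K-stability of cubic fourfolds}, J. Reine Angew. Math. \textbf{786} (2022).

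\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019); arXiv:1706.01933.

\bibitem[MM93]{MM93} T.~Mabuchi and S.~Mukai, \emph{Stability and Einstein--K\"ahler metric of a quartic del Pezzo surface}, in: Einstein metrics and Yang--Mills connections, Dekker, 1993.

\bibitem[OSS16]{OSS16} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{102} (2016).

\bibitem[OAI26]{OAI26} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[PT06]{PT06} S.~Paul and G.~Tian, \emph{CM stability and the generalized Futaki invariant I}, arXiv:math/0605278.

\bibitem[SS17]{SS17} C.~Spotti and S.~Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. \textbf{13} (2017).

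\bibitem[Tia87]{Tia87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem[Tia94]{Tia94} G.~Tian, \emph{The K-energy on hypersurfaces and stability}, Comm. Anal. Geom. \textbf{2} (1994).

\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015).

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\end{thebibliography}

\end{document}
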